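\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fz}{\mathfrak z}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[LEVI-CIVITA AND BISMUT HSC ON SOLVMANIFOLDS]{Constant Levi-Civita or Bismut holomorphic sectional curvature on solvmanifolds and homogeneous spaces}
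\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C55, 53C30}
\keywords{Levi-Civita connection, Bismut connection, holomorphic sectional curvature, solvmanifold, Oeljeklaus--Toma manifold, homogeneous Hermitian manifold}

\begin{document}
\begin{abstract}
We prove that an invariant Hermitian metric with constant Levi-Civita or Bismut holomorphic sectional curvature is K\"ahler and flat on every nilmanifold, and on every compact solvmanifold whose complex structure is abelian or preserves the derived algebra or the nilradical. Oeljeklaus--Toma manifolds carry no such metric. If the constant is nonnegative, flatness holds on all compact solvmanifolds, with no invariance assumption. We also show that a compact homogeneous Hermitian manifold with nonzero constant Bismut holomorphic sectional curvature is a complex projective space.
\end{abstract}
\maketitle

\section{Introduction}
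On a Hermitian manifold $(M^n,J,g)$ with $n\ge2$, each metric connection $D$ has a holomorphic sectional curvature
\[
H^D(x)=\frac{g(R^D(x,Jx)Jx,x)}{|x|^4},\qquad 0\ne x\in TM.
\]
We write $H$, $H^g$ and $H^b$ for those of the Chern, Levi-Civita and Bismut connections. Suppose that $M$ is compact. The \emph{Levi-Civita conjecture} predicts that if $H^g\equiv c$, then $g$ is K\"ahler when $c\neq0$ and flat when $c=0$. The \emph{Bismut conjecture} of Chen--Zheng \cite{czstrominger} predicts that $H^b\equiv c\ne0$ occurs only for K\"ahler metrics. It omits $c=0$, because the standard Hopf manifolds have $H^b\equiv0$ and are not Bismut flat for $n\ge3$. Both conjectures are known for surfaces \cite{satosekigawa,adm,czstrominger,chennie} and for locally conformally K\"ahler metrics \cite{czlck}. We refer to \cite{zheng} for background.

A basic test class consists of the Lie-Hermitian solvmanifolds $M=\Gamma\backslash G$. Here $G$ is a simply connected solvable Lie group with a left-invariant Hermitian structure, and $\Gamma$ is a lattice. Let $\fg$ be the Lie algebra and $\fg'=[\fg,\fg]$. For the Chern connection, rigidity was proved on nilmanifolds by Li--Zheng \cite{lznil}, under the condition $J\fg'=\fg'$ by Huang--Zheng \cite{huangzheng}, and in the two-step solvable case by Guan--Guo \cite{guanguo}. Less is known for the other two connections. Chen--Zheng \cite{czcanonical} treated nilmanifolds under the extra assumption that $J$ is nilpotent. The other results on solvmanifolds that we know of require an abelian ideal of codimension at most two; see \cite{lzalmost} and the related paper \cite{czcodim}.

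Guan--Guo study the product $x\circ y=[Jx,y]$ on $\fg'/(\fg'\cap J\fg')$. It is commutative and associative, so it is nilpotent or has an idempotent, and traces distinguish the two cases. A vector with $[x,Jx]=0$ has $H(x)\ge0$. This inequality fails for $H^g$ and $H^b$, as real hyperbolic space shows. We move the product to an ideal which is available in every solvable step, and we recover the inequality at a shortest vector in the closure of an adjoint orbit. Let $\fn$ be the nilradical of $\fg$, let $\fz$ be the center of $\fn$, and put
\begin{equation}
\label{eq:a}
\fa=\fg'\cap\fz.
\end{equation}

\begin{theorem}
\label{thm:main}
Let $M=\Gamma\backslash G$ be a compact Lie-Hermitian solvmanifold satisfying one of the following conditions:
\begin{enumerate}
\item[(a)] $[J\fa,J\fa]=0$;
\item[(b)] $\fg$ has nonzero center, or every $\ad_y$ has purely imaginary spectrum.
\end{enumerate}
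If $H^g$ or $H^b$ is constant, then $g$ is K\"ahler and flat. Condition \textup{(a)} holds if $J\fg'=\fg'$, if $J\fn=\fn$, if $J$ is abelian, or if $J\fa\cap\fg'=0$.
\end{theorem}

In particular, both conjectures hold for all Lie-Hermitian nilmanifolds, and for the class of Huang--Zheng. The standard examples violating (a) and (b) are the Oeljeklaus--Toma manifolds \cite{ot}. There $H^g$ can be strictly negative, and we use idempotents instead.

\begin{theorem}
\label{thm:ot}
No invariant Hermitian metric on an Oeljeklaus--Toma manifold has constant $H^g$ or constant $H^b$.
\end{theorem}

For a nonnegative constant, no hypothesis on $\fg$ is needed, and neither $J$ nor $g$ has to be invariant.

\begin{theorem}
\label{thm:nonneg}
Let $(J,g)$ be any Hermitian structure on a smooth compact solvmanifold. If $H^g\ge0$, then $g$ is flat. If $H^b\ge0$, then $g$ is K\"ahler and flat.
\end{theorem}

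The first conclusion cannot be strengthened, since flat tori carry non-K\"ahler orthogonal complex structures \cite{kyz}. The curvature formula behind Theorem~\ref{thm:main} also settles the Bismut conjecture for compact manifolds that are homogeneous, by which we mean that the holomorphic isometries act transitively.

\begin{theorem}
\label{thm:hom}
Let $M$ be a compact Hermitian manifold with $H^b\equiv c\ne0$. Assume that $M$ is homogeneous, or that $c>0$ and the universal cover of $M$ is homogeneous. Then $M$ is $\mathbb{CP}^n$ with a Fubini--Study metric.
\end{theorem}

Section~\ref{sec:nonneg} deduces Theorem~\ref{thm:nonneg} from the Gromov--Lawson obstruction to positive scalar curvature. This leaves $c<0$ on solvmanifolds. We exclude it by nilpotence of the product in Section~\ref{sec:comm}, and by evaluating a curvature identity at an idempotent in Section~\ref{sec:ot}. Section~\ref{sec:hom} reduces Theorem~\ref{thm:hom} to root systems of rank two.

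\section{Preliminaries}
For vectors of type $(1,0)$ put $\la X,Y\ra=g(X,\bar Y)$. We evaluate holomorphic sectional curvatures on $x$ and on $x-iJx$ interchangeably. Let $\nabla$, $T$ and $R$ be the Chern connection, its torsion and its curvature. Define a $(1,0)$-form $\tau_X$ and a function $H_\lambda$ by
\begin{equation}
\label{eq:Hlambda}
\tau_X(Y)=\la T(Y,X),X\ra,\qquad |X|^4H_\lambda(X)=R_{X\bar XX\bar X}-\lambda|\tau_X|^2.
\end{equation}
The standard comparison of the three curvatures (see for instance \cite{czcanonical}) is
\begin{equation}
\label{eq:compare}
H=H_0,\qquad H^g=H_{1/2},\qquad H^b=H_1.
\end{equation}
By polarization, $g$ is K\"ahler if and only if $\tau_X=0$ for all $X$.

Examining a Killing field at a critical point of its length is a classical device, used for example by Berger \cite{berger}. It has the following Hermitian form.

\begin{lemma}
\label{lem:killing}
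Let $X$ be a holomorphic vector field such that $X+\bar X$ is Killing, and let $u=|X|^2$. At a critical point of $u$ with $u>0$,
\begin{equation}
\label{eq:killing}
u^2H_\lambda(X)=(1-\lambda)|\nabla_XX|^2-\partial\bar\partial u(X,\bar X).
\end{equation}
In particular, $H_\lambda(X)\ge0$ for all $\lambda\le1$ at a positive maximum of $u$, and $H^b(X)\le0$ at a positive minimum.
\end{lemma}
\begin{proof}
Put $\xi=X+\bar X$. Both $\nabla_\xi$ and the Lie derivative along $\xi$ preserve $g$ and $J$. Their difference on $T^{1,0}M$ is $Y\mapsto\nabla_YX+T(X,Y)$, so this operator is skew-Hermitian. Pairing with $X$, and using $Y(u)=\la\nabla_YX,X\ra$, we get
\[
Y(u)-\tau_X(Y)+\la Y,\nabla_XX\ra=0.
\]
Thus $|\tau_X|=|\nabla_XX|$ at a critical point. Now combine \eqref{eq:Hlambda} with the Bochner formula $\partial\bar\partial u(X,\bar X)=|\nabla_XX|^2-R_{X\bar XX\bar X}$.
\end{proof}

On a Hermitian Lie algebra, put $B_XY=[\bar X,Y]^{1,0}$ for $X,Y\in\fg^{1,0}$. Then $\nabla_{\bar X}=B_X$ and $\nabla_X=-B_X^*$. With $w=B_XX$ we have $[X,\bar X]=\bar w-w$, and the definitions of $R$ and $T$ give
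\begin{align}
R_{X\bar XX\bar X}&=|B_X^*X|^2-|w|^2-2\re\la B_wX,X\ra,\label{eq:R}\\
\tau_X(Y)&=\la Y,w\ra-\la X,B_YX\ra-\la[Y,X],X\ra.\label{eq:tau}
\end{align}

The next lemma is the solvable case of a theorem of Zhang--Zheng \cite{zhangzheng}. We include a short proof.

\begin{lemma}
\label{lem:flat}
A solvable Hermitian Lie algebra with flat metric is K\"ahler.
\end{lemma}
\begin{proof}
Let $\Lambda_x\in\mathfrak{so}(\fg)$ be the Levi-Civita derivative along $x$. Flatness makes $\Lambda$ a representation. Its image is a solvable subalgebra of $\mathfrak{so}(\fg)$, hence abelian. The derivative of $J$ along $x$ is the skew-symmetric operator $P_x=[\Lambda_x,J]$, and integrability means $P_{Jx}=JP_x$. Therefore
\[
0=\tr(J[\Lambda_x,\Lambda_{Jx}])=\tr(\Lambda_xP_{Jx})=\tr(\Lambda_xJP_x)=\tfrac12\tr(P_x^2),
\]
and $P_x=0$.
\end{proof}

\section{Nonnegative curvature}
\label{sec:nonneg}
We use the following theorem of Gromov--Lawson \cite{gromovlawson}: on a compact solvmanifold, every Riemannian metric of nonnegative scalar curvature is flat.

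Let $S$ and $S^*$ be the Riemannian scalar and $*$-scalar curvatures of a Hermitian metric with fundamental form $\omega$. Let $\vartheta$ be the Lee form, defined by $d\omega^{n-1}=\vartheta\wedge\omega^{n-1}$, and let $h$ be the pointwise mean of $H^g$ over the unit sphere. Berger's averaging formula and an identity of Gauduchon \cite{gauduchon} read
\[
S+3S^*=4n(n+1)h,\qquad S-S^*=2\delta\vartheta+|\vartheta|^2.
\]
Eliminating $S^*$ gives
\begin{equation}
\label{eq:scalar}
S=n(n+1)h+\tfrac32\delta\vartheta+\tfrac34|\vartheta|^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:nonneg}]
Assume $H^g\ge0$, so that $h\ge0$. The conformal Laplacian is $k\,\delta d+S$ with $k=4(2n-1)/(2n-2)>3$. Let $f>0$ be its first eigenfunction. The eigenvalue is nonpositive, since otherwise $g$ would be conformal to a metric of positive scalar curvature. By \eqref{eq:scalar} and integration by parts,
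\begin{align*}
0&\ge\int_M\bigl(k|df|^2+Sf^2\bigr)\\
&=\int_M\Bigl((k-3)|df|^2+3\bigl|df+\tfrac12f\vartheta\bigr|^2+n(n+1)hf^2\Bigr).
\end{align*}
Hence $df$, $\vartheta$ and $h$ vanish. Then $S=0$, and $g$ is flat by the theorem of Gromov--Lawson.

If $H^b\ge0$, then \eqref{eq:compare} gives $H^g(X)\ge\frac12|\tau_X|^2$ for unit vectors $X$. So $g$ is flat, and the same inequality forces $\tau_X=0$ for all $X$.
\end{proof}

\section{The commutative case}
\label{sec:comm}
Let $M=\Gamma\backslash G$ be a compact Lie-Hermitian solvmanifold with $\fg'\ne0$, and let $\fa$ be as in \eqref{eq:a}. For $y\in\fg$ write $\rho(y)=\ad_y|_{\fa}$.

\begin{lemma}
\label{lem:trace}
The ideal $\fa$ is nonzero and abelian. The operators $\rho(y)$ commute and have trace zero.
\end{lemma}
\begin{proof}
As a nonzero ideal of the nilpotent algebra $\fn$, the derived algebra meets $\fz$ nontrivially. The operators commute because $[\fg',\fz]=0$.

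Let $N$ be the nilradical of $G$ and $Z$ its center. By Mostow's theorem $\Gamma\cap N$ is a lattice in $N$, and then $\Gamma\cap Z$ is a lattice in $Z$; see \cite[Chapters II and III]{raghunathan}. So the positive character $|\det\Ad|_{\fz}|$ is trivial on $\Gamma$. It is bounded because $M$ is compact, hence trivial on $G$. Thus $\tr(\ad_y|_{\fz})=0$. Finally $[\fg,\fz]\subset\fa$, so this trace equals $\tr\rho(y)$.
\end{proof}

Following \cite{guanguo}, define
\[
x\circ y=[Jx,y],\qquad L_x=\rho(Jx),\qquad x,y\in\fa.
\]
Since $\fa$ is abelian, the integrability of $J$ gives
\begin{equation}
\label{eq:comm}
[Jx,Jy]=J(x\circ y-y\circ x).
\end{equation}
The argument of \cite[Lemma 2.2 and Proposition 3.1]{guanguo} now applies, with Lemma~\ref{lem:trace} in place of unimodularity.

\begin{lemma}
\label{lem:nilpotent}
If $[J\fa,J\fa]=0$, then $(\fa,\circ)$ is commutative and associative, and every $L_x$ is nilpotent.
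\end{lemma}
\begin{proof}
Commutativity follows from \eqref{eq:comm}. As the multiplication operators commute, $L_{x\circ y}z=L_zL_xy=L_xL_zy=L_xL_yz$, which is associativity. Hence $L_x^k=L_{x^k}$, and Lemma~\ref{lem:trace} gives $\tr L_x^k=0$ for all $k\ge1$.
\end{proof}

\begin{proposition}
\label{prop:shortest}
If $[J\fa,J\fa]=0$, there is $0\ne x\in\fa$ such that $H_\lambda(x)\ge0$ for all $\lambda\le1$.
\end{proposition}
\begin{proof}
Let $\mu_1,\ldots,\mu_r\colon\fg\to\bC$ be the distinct weights of $\rho$, with algebraic multiplicities $m_j>0$. Each weight has a common eigenvector in $\fa\otimes\bC$. The common eigenvectors span the complexification of a real ideal $\fa_0\subset\fa$, on which every $\rho(y)$ is semisimple. By Lemma~\ref{lem:nilpotent}, the operators $L_x$ vanish on $\fa_0$. In particular,
\begin{equation}
\label{eq:commuting}
[x,Jx]=0\qquad\text{for all }x\in\fa_0.
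\end{equation}

Choose $x_0\in\fa_0$ with a nonzero component in each weight space. The group $G$ acts on $\fa_0$ through the operators $e^{\rho(y)}$. By equivalence of norms there is $\varepsilon>0$ with
\[
|e^{\rho(y)}x_0|\ge\varepsilon\max_je^{\re\mu_j(y)}\ge\varepsilon\qquad\text{for all }y\in\fg.
\]
The last step uses $\sum_jm_j\re\mu_j=\tr\rho=0$. So the closure of $\Ad(G)x_0$ does not contain $0$. Let $x\in\fa_0$ be a shortest vector in this closed invariant set.

The right-invariant field on $G$ with value $x$ at the identity is Killing and real holomorphic. Its length at $p\in G$ is $|\Ad(p^{-1})x|$, which has a positive minimum at the identity. By \eqref{eq:commuting}, the vectors $x$ and $Jx$ generate an abelian subgroup. This subgroup is a complex curve tangent to the field, and the length is constant on it. Hence the last term of \eqref{eq:killing} vanishes at the identity, and the assertion follows.
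\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\fg'\ne0$. Let $H_\lambda\equiv c$ with $\lambda\in\{\frac12,1\}$. Under (a), Proposition~\ref{prop:shortest} gives $c\ge0$. Under (b), some $x\ne0$ has a compact adjoint orbit. Indeed, we can take a central vector, or a vector in a minimal ideal, on which $G$ acts trivially or by plane rotations in a suitable basis. The length of the corresponding right-invariant field attains a positive maximum, so $c\ge0$ by Lemma~\ref{lem:killing}. In both cases $g$ is flat by Theorem~\ref{thm:nonneg} and K\"ahler by Lemma~\ref{lem:flat}.

We check the last sentence of the theorem. If $J$ preserves $\fg'$ or $\fn$, then $J\fa\subset\fn$, the product is zero, and \eqref{eq:comm} gives (a). If $J$ is abelian, then $[J\fa,J\fa]=[\fa,\fa]=0$. In general \eqref{eq:comm} shows that $[J\fa,J\fa]\subset J\fa\cap\fg'$, which covers the remaining case.
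\end{proof}

\section{Oeljeklaus--Toma manifolds}
\label{sec:ot}
Kasuya \cite[Section 6]{kasuya} described an Oeljeklaus--Toma manifold of type $(s,t)$, $s,t\ge1$, as a solvmanifold. Its Lie algebra is spanned by vectors $y_j,Jy_j$ for $1\le j\le s$ and a $J$-invariant ideal $\fh\cong\bC^t$. The $y_j$ commute, the $Jy_j$ and $\fh$ span an abelian ideal, and $[y_j,Jy_k]=\delta_{jk}Jy_j$. Each $y_j$ acts on $\fh$ by a diagonal complex matrix.

The sign argument of Section~\ref{sec:comm} is not available here. For $s=t=1$, take the metric for which $2y_1$, $2Jy_1$ and the standard real basis of $\fh$ are orthonormal. If a unit vector has components of squared lengths $p$ in $\fh^\perp$ and $q$ in $\fh$, then $H^g=-4p^2+pq-q^2<0$.

The algebra of Guan--Guo is in this case $\bR^s$. We use its complexification $A=\bC^s$, with coordinatewise product, coordinatewise conjugation $a\mapsto a^\star$, primitive idempotents $e_j$ and unit $e$. Identify $e_j$ with $y_j-iJy_j$, so that $\fg^{1,0}=A\oplus\fh^{1,0}$. For $V=(a,x)$ and $V'=(b,x')$ we then have
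\begin{equation}
\label{eq:otbracket}
B_VV'=(a^\star b,\ \pi(a^\star)x'),\qquad [V,V']=(0,\ \pi(a)x'-\pi(b)x).
\end{equation}
Here $\pi(a)=\operatorname{diag}(\mu_1(a),\ldots,\mu_t(a))$ with complex linear forms $\mu_k$ on $A$. Put $\theta_k(a)=\mu_k(a)+\overline{\mu_k(a^\star)}$. Unimodularity says that the mean of the $\theta_k$ is
\begin{equation}
\label{eq:theta}
\theta(a)=-\frac1t\sum_ja_j.
\end{equation}

For the rest of the section, fix an arbitrary invariant Hermitian metric and suppose that $H_\lambda\equiv c$ for some $0<\lambda\le1$. The spaces $A$ and $\fh^{1,0}$ need not be orthogonal. Let $\hat a$ be the projection of $(a,0)$ to $(\fh^{1,0})^\perp$, and give $A$ the inner product $\la a,b\ra=\la\hat a,\hat b\ra$. For a linear form $\phi$ on $A$, define $\phi^\sharp$ by $\phi=\la\cdot,\phi^\sharp\ra$. Put $\zeta=\theta^\sharp\ne0$.

\begin{lemma}
\label{lem:conformal}
We have $\theta_k=\theta$ for all $k$, and $c=-\lambda|\zeta|^2$. The operators $\pi(a)$ have a common unitary eigenbasis $X_1,\ldots,X_t$.
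\end{lemma}
\begin{proof}
Let $X\in\fh^{1,0}$ be a unit vector. Then $B_X=0$, so \eqref{eq:R} and \eqref{eq:tau} give
\[
c=-\lambda|\tau_X|^2,\qquad-\tau_X(a,x)=\la\pi(a)X,X\ra+\la X,\pi(a^\star)X\ra.
\]
Thus the forms $-\tau_X$ lie on a sphere centered at $0$. The eigenvectors give the points $\theta_k$ on it.

On the plane of the $k$th and $l$th eigenvectors, $\pi=\mu_l+(\mu_k-\mu_l)P$ for a projection $P$ of rank one. The numerical range of $P$ is convex and contains $0$ and $1$. So some unit vector in this plane has $\la PX,X\ra=\frac12$, and $\frac12(\theta_k+\theta_l)$ lies on the sphere too. Hence $\theta_k=\theta_l=\theta$ and $c=-\lambda|\zeta|^2$.

The mean of $-\tau_X$ over all unit vectors $X$ is $\theta$, which is a point of the sphere. By strict convexity, $-\tau_X=\theta$ for all $X$. Therefore $\pi(e_j)+\pi(e_j)^*$ is scalar, and the $\pi(e_j)$ are commuting normal operators.
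\end{proof}

Write $X=X_1$ and $\mu=\mu_1$, and put $\alpha(a)=\la(a,0),X\ra$. By \eqref{eq:otbracket},
\begin{equation}
\label{eq:FPhi}
\begin{aligned}
F(a,b)&:=\la B_{\hat a}\hat b,X\ra=\alpha(a^\star b)-\mu(a^\star)\alpha(b),\\
\Phi(a,b)&:=\la[\hat a,\hat b],X\ra=\alpha(a)\mu(b)-\mu(a)\alpha(b).
\end{aligned}
\end{equation}
The form $F$ is conjugate linear in its first argument, while $\Phi$ is bilinear and skew-symmetric.

\begin{lemma}
\label{lem:identities}
For every $a\in A$,
\begin{gather}
F(\zeta,a)+\Phi(\zeta,a)=0,\label{eq:first}\\
\mu(a)F(\alpha^\sharp,a)=\alpha(a)F(\mu^\sharp,a),\label{eq:second}
\end{gather}
and
\begin{equation}
\label{eq:third}
\begin{aligned}
0={}&|F(a,\cdot)|^2-\lambda|F(\cdot,a)|^2-\lambda|\Phi(\cdot,a)|^2+(2\lambda-1)\theta(a^\star a)\\
&-\lambda|\theta(a)|^2-2\lambda\re\la\zeta^\star a,a\ra+2\lambda|\zeta|^2|a|^2.
\end{aligned}
\end{equation}
\end{lemma}
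\begin{proof}
Take $V=\hat a+zX$ with $z\in\bC$, and let $w=B_VV$. The component of $w$ in $(\fh^{1,0})^\perp$ is $\widehat{a^\star a}$. Its $X$-component is $F(a,a)+z\mu(a^\star)$, and its other components do not depend on $z$. Also
\[
\la B_V\hat b,V\ra=\la a^\star b,a\ra+\bar zF(a,b),\qquad
\la B_VX_k,V\ra=\delta_{k1}\,\bar z\mu(a^\star).
\]
So \eqref{eq:R} gives, up to terms of degree at most one in $z,\bar z$,
\[
R_{V\bar VV\bar V}=|z|^2\bigl(|F(a,\cdot)|^2-\theta(a^\star a)\bigr).
\]
From \eqref{eq:tau} we obtain
\begin{align*}
\tau_V(\hat b)&=\la b,a^\star a\ra-\la a,b^\star a\ra-z\overline{F(b,a)}-\bar z\Phi(b,a)-|z|^2\theta(b),\\
\tau_V(X)&=\overline{F(a,a)}+\bar z\theta(a),
\end{align*}
and $\tau_V(X_k)$ is independent of $z$ for $k>1$. Insert these expressions in
\[
R_{V\bar VV\bar V}-\lambda|\tau_V|^2=-\lambda|\zeta|^2\bigl(|a|^2+|z|^2\bigr)^2.
\]
The coefficients of $\bar z|z|^2$ and $|z|^2$ give \eqref{eq:first} and \eqref{eq:third}. The coefficient of $\bar z^2$ gives $\sum_r\Phi(b_r,a)F(b_r,a)=0$ for a unitary basis $(b_r)$ of $A$. By \eqref{eq:FPhi}, this is \eqref{eq:second}.
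\end{proof}

\begin{lemma}
\label{lem:idempotent}
There is an index $j$ with $\re\zeta_j<0$ and $\alpha(e_j)=0$.
\end{lemma}
\begin{proof}
Put $\kappa=\mu(\zeta)+\mu(\zeta^\star)$, so that $\re\kappa=\theta(\zeta)=|\zeta|^2>0$. Equation \eqref{eq:first} at $a=e_j$ reads
\begin{equation}
\label{eq:kappa}
(\kappa-\bar\zeta_j)\alpha(e_j)=\alpha(\zeta)\mu(e_j).
\end{equation}
By \eqref{eq:theta}, $\sum_j\zeta_j=-t|\zeta|^2$, so some $\zeta_j$ has negative real part. For this $j$ we have $\kappa\ne\bar\zeta_j$. It is therefore enough to prove $\alpha(\zeta)=0$.

Suppose $\alpha(\zeta)\ne0$. As $\re\mu(e_j)=-1/(2t)$, equation \eqref{eq:kappa} shows that no $\alpha(e_j)$ vanishes. It follows that $b\mapsto F(b,\cdot)$ is injective. Indeed, $F(b,e_j)=(\bar b_j-\mu(b^\star))\alpha(e_j)$, so $F(b,\cdot)=0$ implies $b^\star=\mu(b^\star)e$. Since $\mu(e)\neq1$, this forces $b=0$.

If $\alpha$ and $\mu$ are proportional, then $\Phi=0$, and \eqref{eq:first} contradicts injectivity. Otherwise the polynomial identity \eqref{eq:second} gives
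\[
F(\alpha^\sharp,\cdot)=\gamma\alpha,\qquad F(\mu^\sharp,\cdot)=\gamma\mu
\]
for a constant $\gamma$, which is nonzero by injectivity. Thus $F(b,\cdot)=\gamma\la\cdot,b\ra$ on $\Pi=\operatorname{span}\{\alpha^\sharp,\mu^\sharp\}$, and $\Pi$ is mapped onto $\operatorname{span}\{\alpha,\mu\}$. This span contains $F(\zeta,\cdot)=-\Phi(\zeta,\cdot)$. By injectivity again, $\zeta\in\Pi$. Then $\gamma|\zeta|^2=F(\zeta,\zeta)=-\Phi(\zeta,\zeta)=0$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ot}]
Take $j$ as in Lemma~\ref{lem:idempotent}. We first bound $c$ from above. Let $v\in A$ satisfy $\la a,v\ra=a_j$ for all $a$. Then $v_j=|v|^2$ and $|v||e_j|\ge1$. For $V=\hat v$ and $w=B_VV$, formula \eqref{eq:otbracket} gives
\[
B_V^*V=|v|^2V,\qquad\la w,V\ra=|v|^4,\qquad\la B_wV,V\ra=|v|^6.
\]
In particular $|w|^2\ge|v|^6$, and \eqref{eq:R} yields $c\le H(V)\le-2|v|^2$. By Lemma~\ref{lem:conformal},
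\begin{equation}
\label{eq:bound}
\lambda|\zeta|^2|e_j|^2\ge2.
\end{equation}

Since $\alpha(e_j)=0$, formula \eqref{eq:FPhi} gives
\[
F(\cdot,e_j)=0,\qquad\Phi(\cdot,e_j)=-F(e_j,\cdot)=\mu(e_j)\alpha.
\]
Equation \eqref{eq:third} at the idempotent $e_j$ therefore becomes
\[
\frac{2\lambda-1}t+\frac\lambda{t^2}=(1-\lambda)|\mu(e_j)|^2|\alpha|^2-2\lambda|e_j|^2\re\zeta_j+2\lambda|\zeta|^2|e_j|^2.
\]
The left side is at most $2$, and by \eqref{eq:bound} the right side is at least $4$. So $H_\lambda$ is not constant for any $0<\lambda\le1$.
\end{proof}

\section{The homogeneous case}
\label{sec:hom}
We begin with the Bismut version of Tsukamoto's diameter estimate \cite{tsukamoto}.

\begin{lemma}
\label{lem:myers}
A complete Hermitian manifold with $H^b\ge c>0$ is compact.
\end{lemma}
\begin{proof}
The Bismut connection is $\nabla^g+\frac12T^b$, where the torsion $T^b$ is totally skew-symmetric. Hence it has the same geodesics as $g$, and $H^b(x)=H^g(x)-\frac14|T^b(x,Jx)|^2$ for unit vectors $x$. Along a unit speed geodesic $\sigma$, the field $J\dot\sigma$ is Bismut parallel, so $|\nabla^g_{\dot\sigma}J\dot\sigma|^2=H^g(\dot\sigma)-H^b(\dot\sigma)$. The Riemannian index form of $fJ\dot\sigma$ is thus $\int(\dot f^2-H^b(\dot\sigma)f^2)$. It follows that no geodesic longer than $\pi/\sqrt c$ is minimizing.
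\end{proof}

We recall the following facts from \cite{wang,borelhirzebruch}. Let $K/L$ be a simply connected homogeneous Hermitian manifold, where $K$ is compact and connected and $L$ contains a maximal torus $T_0$. Then $K/L$ is a flag manifold. There is a real linear functional on the span of the roots which vanishes exactly on the roots of $L$, and the set $Q$ of roots on which it is positive indexes the holomorphic tangent space. The real root planes are mutually orthogonal. On the plane of $\alpha\in Q$, the metric is a multiple $x_\alpha>0$ of a fixed bi-invariant metric. It is K\"ahler if and only if
\begin{equation}
\label{eq:kahler}
x_{\alpha+\beta}=x_\alpha+x_\beta\qquad\text{whenever }\alpha,\beta,\alpha+\beta\in Q.
\end{equation}

\begin{proposition}
\label{prop:flag}
An invariant Hermitian metric on a flag manifold with constant $H^g$ or constant $H^b$ is K\"ahler.
\end{proposition}
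\begin{proof}
Let $c$ be the constant. For a subgroup of $T_0$, consider the component of its fixed point set through the origin. It is an orbit of the connected centralizer, and its tangent space is the sum of the root planes on which the subgroup acts trivially. It is a complex submanifold to which both connections restrict, so it has the same constant $c$. For the kernel of $\alpha\in Q$ we get a round sphere of curvature $|\alpha|^2/x_\alpha$. Hence
\begin{equation}
\label{eq:length}
c>0,\qquad x_\alpha=|\alpha|^2/c.
\end{equation}

Let $\alpha,\beta,\alpha+\beta\in Q$, and let $\Delta$ be the set of roots in their span. It has type $A_2$, $B_2$ or $G_2$, and it contains at most one pair of opposite roots of $L$. The system $B_2$ has one closed subsystem of type $A_1\times A_1$, formed by the long roots. The system $G_2$ has three, and they are disjoint. Each of these subsystems is the root system of the centralizer of a subgroup of $T_0$. If it contains no root of $L$, the corresponding fixed component is a K\"ahler product of two round spheres. Such a product does not have constant holomorphic sectional curvature.

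This excludes $G_2$. In type $B_2$ it shows that $L$ has a long root in $\Delta$. Then $Q\cap\Delta$ consists of two orthogonal short roots and their sum, and \eqref{eq:length} gives \eqref{eq:kahler}.

In type $A_2$, the fixed component belonging to $\Delta$ is $SU(3)/T^2$, and its metric is normal by \eqref{eq:length}. Let $E_\alpha,E_\beta$ be unit root vectors and $X=(E_\alpha+E_\beta)/\sqrt2$. As $\alpha-\beta$ is not a root, $[X,\bar X]$ lies in the complexified isotropy algebra. The curvature formula for normal metrics then gives
\[
H^b(X)\le H^g(X)=\frac{|\frac12(\alpha+\beta)|^2}{x_\alpha}=\frac c4<c.
\]
So type $A_2$ does not occur, and \eqref{eq:kahler} holds in all cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
If $M$ is homogeneous, it has a nonzero real holomorphic Killing field. Lemma~\ref{lem:killing} at a maximum of its length gives $c\geq0$. So under either hypothesis $c>0$ and the universal cover $\widetilde M$ is homogeneous. By Lemma~\ref{lem:myers}, $\widetilde M$ is compact.

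Write $\widetilde M=K/L$, where $K$ is the identity component of the group of holomorphic isometries. Choose a Killing field whose flow is dense in a maximal torus of $K$. If it had no zero, Lemma~\ref{lem:killing} at a minimum of its length would give $c\le0$. Hence the torus has a fixed point, and $\widetilde M$ is a flag manifold. By Proposition~\ref{prop:flag} it is K\"ahler, so it is $\mathbb{CP}^n$ with a Fubini--Study metric. Every automorphism of $\mathbb{CP}^n$ has a fixed point, and therefore $M=\widetilde M$.
\end{proof}

Applying Lemma~\ref{lem:killing} at both extrema gives a further case of the Bismut conjecture, in which a single symmetry suffices.

\begin{corollary}
If a compact Hermitian manifold with $H^b\equiv c$ has a nowhere vanishing real holomorphic Killing field, then $c=0$.
\end{corollary}

We have not proved the two conjectures for every Lie-Hermitian solvmanifold. By the results above, a counterexample in this class must have $c<0$, trivial center and a noncommutative product on $\fa$, and it cannot be an Oeljeklaus--Toma manifold.

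\end{document}
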